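# Direct Detection of Nuclear Scattering of MeV-Scale Dark Matter Using Vibrational Fluorescence in Solid Carbon Monoxide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter that scatters off a CO molecule can create several vibrational quanta, which are observable as coincident infrared photons. In the gas detector proposed by Essig, Pérez-Ríos, Ramani and Slone, self-absorption limits the lowest-threshold signal to an effective target mass of 42 μg per cm² of photodetector. We show that freezing the target removes this limit. In a cold crystal, reabsorption conserves the number of quanta, while a sum rule forces each emission to leave on average at least twice the rotational constant in the lattice. Every quantum therefore drifts below the absorption band, and we bound the mean time this takes by 2.3 s for a crystal of any size. At equal photodetector area and threshold, a 1 kg crystal improves the projected reach for masses below 10 MeV by a factor of $10^5$. It probes spin-independent cross sections of $4\times10^{-38}$ cm² at 1 MeV and $10^{-40}$ cm² at 10 MeV. These projections assume negligible backgrounds, a non-radiative decay rate below 0.1 s⁻¹ and weak impurity absorption, which remain to be demonstrated.

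## I. Introduction

Nuclear couplings of dark matter (DM) with a mass near 1 MeV are very hard to test directly, since such a particle carries only about 1 eV of kinetic energy (for reviews, see [1]). Even a silicon calorimeter with a 1.5 eV threshold has reached only down to 44 MeV [2]. The Migdal effect in semiconductors [3], molecules [4] and helium [5] extends to lower masses, but with a small probability per collision. Single-phonon and few-phonon excitations have large rates [6], but require thresholds far below those achieved so far.

Essig, Pérez-Ríos, Ramani and Slone [7] proposed instead to excite the vibration of CO molecules in a gas and to count two or more coincident infrared photons. Highly excited molecules emit "cascade" photons, to which the gas is transparent. Light DM excites only the lowest levels. These share their quanta with other molecules, which then emit resonant "co-quench" photons. Only a thin layer of gas next to the photodetector contributes to this signal, so that even a 1 m² photodetector sees an effective mass of 0.4 g. To our knowledge, this is still the best projection for the multi-photon vibrational signal.

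Infrared emission from condensed targets has been considered for water, ice and hydrocarbons [8, 9]. For the hydrocarbons, Ref. [9] quotes vibrational lifetimes below a nanosecond, and it notes that photons reabsorbed in either kind of crystal are converted to heat.

In this paper we show that the entire volume of a CO crystal can be active, even though its absorption length at line center is 0.1 μm. The concept has three main features.

(i) The threshold remains two quanta, or 0.53 eV.

(ii) The effective mass is set by the size of the crystal rather than by a resonant mean free path.

(iii) The target can share the temperature of a superconducting photodetector, which removes its blackbody radiation.

Several ingredients are known. These are radiation trapping [10], the vibrational fluorescence of CO in cold solids and its transfer to heavy isotopologues [11, 12], and moment sum rules for spectra [13]. Avoiding self-absorption through a red shift is also the usual principle of a scintillator. Our contribution is to show that the sum rule guarantees such a shift in CO, to bound the escape time, and to derive the resulting DM sensitivity.

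Sec. II gives the scattering rate, and Sec. III describes the processes that act on a vibrational quantum. The bound on the escape time is derived in Sec. IV. Secs. V and VI treat photon collection and the comparison with the gas. Sec. VII discusses backgrounds, Sec. VIII gives the projections, and Sec. IX concludes. Three appendices contain technical details.

## II. Dark Matter Scattering in the Crystal

### A. Properties of Solid CO

We consider the cubic phase, α-CO, at $T\lesssim1$ K. Its density is 1.04 g/cm³. Spectroscopic data are from [14], and we quote energies in wavenumbers (1 cm⁻¹ = 0.124 meV).

The molecules keep their identity in the crystal, and their axes $\hat n$ oscillate ("librate") about fixed directions. The observed lattice modes lie between 38 cm⁻¹ and $\omega_{\max}\approx91$ cm⁻¹. The ¹²C¹⁶O fundamental is at 2139 cm⁻¹ and forms a band a few cm⁻¹ wide. The $v=2$ level is at $E_2=4252$ cm⁻¹ $=0.527$ eV.

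Heavier isotopologues add lines at 2112, 2092, 2088, 2065 and 2040 cm⁻¹, where the last two follow from isotopic scaling. The lowest belongs to ¹³C¹⁸O, with natural abundance $2\times10^{-5}$. The measured isotopic lines are Gaussian, with full widths of about 1–2 cm⁻¹ [12, 14].

A cold lattice cannot supply energy, so a photon below the lowest line cannot excite a vibration. The energy of a single quantum thus lies in the window

$$
E_{\rm edge}\le E\le E_{\rm edge}+W,\qquad E_{\rm edge}=2034~{\rm cm^{-1}},\quad W=110~{\rm cm^{-1}}. \tag{1}
$$

We have placed $E_{\rm edge}$ about seven standard deviations below the lowest line.

### B. Kinematics

A DM particle of mass $m_\chi$ that transfers momentum $q$ and creates $n$ quanta needs a speed of at least

$$
v_{\min}=\frac{E_n}{q}+\frac{q}{2m_\chi}. \tag{2}
$$

The lattice also takes up an energy of order $B+q^2/2m_{\rm C}$, where $B=1.92$ cm⁻¹ is the rotational constant. For $m_\chi\le10$ MeV this changes $v_{\min}$ at the $10^{-3}$ level, and we neglect it.

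We use the halo of [7], with $\rho_\chi=0.4$ GeV/cm³ and $(v_0,v_{\rm Earth},v_{\rm esc})=(230,240,600)$ km/s. Two quanta can then be created for $m_\chi>0.13$ MeV.

### C. Cross Section and Rates

Since Eq. (2) does not depend on the final lattice state, these states can be summed by closure. Excitations of different molecules are orthogonal and do not interfere. The rate per molecule is

$$
R_n=\frac{\rho_\chi}{m_\chi}\frac{\bar\sigma_n}{2\mu_{\chi n}^2}\int q\,dq\,|F_{\rm DM}(q)|^2\,S_n(q)\,\eta(v_{\min}). \tag{3}
$$

Here $\bar\sigma_n$ and $\mu_{\chi n}$ are the DM–nucleon cross section and reduced mass, and $\eta=\langle v^{-1}\Theta(v-v_{\min})\rangle$. As in [7], $|F_{\rm DM}|^2=1$ for a heavy mediator and $(q_0/q)^4$ for a light one, with $q_0=28$ keV.

The function $S_n$ is the squared molecular form factor, averaged over orientations as appropriate for a polycrystal. It is the same function as in the gas, once final rotational states are summed. Freezing the target therefore changes only the detection efficiency.

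Appendix A evaluates $S_2$ for a Morse potential with range parameter $\beta=4.59$ keV. For spin-independent scattering with equal proton and neutron couplings, and with $Q=q/\beta$,

$$
S_2\simeq\begin{cases}4.9\times10^{-4}\,Q^4, & Q\lesssim1.5,\\[2pt] 6.0\times10^{-4}\,Q^2+9.2\times10^{-5}\,Q^4, & 1\ll Q\lesssim10.\end{cases} \tag{4}
$$

For spin-dependent scattering off the neutron in ¹³C¹⁶O,

$$
S_2\simeq2.5\times10^{-7}\,Q^2+4.6\times10^{-8}\,Q^4 . \tag{5}
$$

We define the effective mass $M_n$ as the target mass times the probability that $n$ quanta yield at least two detected photons. The signal rate is $\sum_{n\ge2}R_nM_n/m_{\rm CO}$. For $m_\chi\le10$ MeV, $R_3/R_2$ is at most a few percent, so the reach is controlled by $M_2$.

## III. Energy Transfer Mechanisms in the Crystal

### A. Vibrational Transfer and Reabsorption

A quantum can hop to another molecule, with or without emitting phonons. It can also be radiated and reabsorbed elsewhere. Both processes conserve the number of vibrational quanta plus photons.

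At zero temperature, neither process raises the energy of the quantum. We work in this limit, since the thermal energy at 1 K is 0.7 cm⁻¹, about a hundredth of a typical librational energy. The rates of these two processes will not be needed.

### B. Sideband Emission

The transition dipole points along $\hat n$, which is a lattice coordinate. Emission can therefore leave an energy $\varepsilon\ge0$ in the lattice. A quantum of energy $E$ emits a photon of energy $E-\varepsilon$ at the rate

$$
d\Gamma=A\,(1-\varepsilon/E)^3\,w(\varepsilon)\,d\varepsilon , \tag{6}
$$

where $A$ is the Einstein coefficient and $w$ is the spectral weight of $\hat n$. Most of this weight is at $\varepsilon=0$, and the remainder forms a red sideband.

Appendix B shows that the moments $\mathcal M_k=\int\varepsilon^kw\,d\varepsilon$ satisfy

$$
\mathcal M_1\ge2B,\qquad \mathcal M_2/\mathcal M_1\le\Lambda . \tag{7}
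$$

The first inequality is a sum rule and holds for any intermolecular potential. The second holds with $\Lambda\approx100$ cm⁻¹ in a harmonic lattice. Any larger value is also valid, and we take $\Lambda=W$.

The same sum rule applies to absorption, where it can be compared with data [14]. The overtone is the cleanest case, because its excitation is localized on one molecule. Its line has an integrated absorption coefficient of $2280\pm100$ cm⁻². Its sideband has $135\pm10$ cm⁻², peaks 65 cm⁻¹ higher, and is 44 cm⁻¹ wide. Taking the peak as the centroid gives

$$
\mathcal M_1\approx\frac{135}{2280+135}\times65~{\rm cm^{-1}}=3.6\pm0.3~{\rm cm^{-1}}, \tag{8}
$$

in agreement with $2B=3.8$ cm⁻¹. The same estimate for the fundamental gives $6.6\pm1.2$ cm⁻¹. Both sidebands have $\mathcal M_2/\mathcal M_1\approx70$–75 cm⁻¹. Below we use the smallest sum-rule value among the isotopologues, $2B=3.49$ cm⁻¹ for ¹³C¹⁸O.

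The Einstein coefficient follows from the strength of the fundamental, $I=2.4\times10^5$ cm⁻². With number density $n_{\rm CO}=2.23\times10^{22}$ cm⁻³ and refractive index $n_r\approx1.3$ [15], we find $A=8\pi c\,n_r^2E^2I/n_{\rm CO}\approx63$ s⁻¹. Among isotopologues $A\propto E^4$, which gives 52 s⁻¹ for ¹³C¹⁸O. We use $A=50$ s⁻¹.

### C. Quenching

A quantum is destroyed if it decays into phonons or is transferred to a foreign molecule that relaxes without radiating. We denote an upper bound on the combined rate by $\Gamma_q$.

Intrinsic decay requires more than twenty phonons and should be very slow. Three observations support this:

- Pure α-CO fluoresces even from highly excited levels, whose spacings are smaller [12].
- The similar vibration of N₂ lives for about a minute in the much warmer liquid [16].
- In liquid N₂–CO mixtures, self-absorption lengthens the storage time of the vibrational energy [17].

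We adopt $\Gamma_q=0.1$ s⁻¹ as a benchmark. This is an assumption, since we know of no measurement at this level in α-CO, and impurities are likely to dominate. Sec. VI gives the dependence on $\Gamma_q$.

## IV. Signal Generation

### A. Escape Time

Consider one quantum, and ignore quenching for the moment. Let $E(t)$ be its energy, whether it is stored in a molecule or carried by a photon. Let $\tau$ be the time at which $E$ first falls below $E_{\rm edge}$. From then on, CO cannot reabsorb it. Photon flight times are below a microsecond and are neglected.

For any $\lambda\ge0$, define

$$
Z(t)=e^{\lambda[E(t)-E_{\rm edge}]}\,\Theta(\tau-t). \tag{9}
$$

While the quantum is trapped, $Z\ge1$, so $P(\tau>t)\le\langle Z(t)\rangle$. Equation (1) gives $Z(0)\le e^{\lambda W}$.

An emission with shift $\varepsilon$ multiplies $Z$ by at most $e^{-\lambda\varepsilon}$, and hopping and reabsorption cannot increase $Z$. By Eq. (6), the expected fractional rate of decrease of $Z$ in any trapped state is therefore at least

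$$
A\,\mathcal M_1\int d\varepsilon\,\frac{\varepsilon\,w(\varepsilon)}{\mathcal M_1}\,G(\varepsilon),\qquad G(\varepsilon)=\Big(1-\frac{\varepsilon}{E}\Big)^3\,\frac{1-e^{-\lambda\varepsilon}}{\varepsilon}, \tag{10}
$$

with $G=0$ for $\varepsilon>E$.

The second factor of $G$ equals $\int_0^\lambda e^{-s\varepsilon}ds$. Both factors are thus non-negative, non-increasing and convex, and so is their product. The weight $\varepsilon w/\mathcal M_1$ is a probability distribution with mean $\mathcal M_2/\mathcal M_1\le W$. By Jensen's inequality, the integral in Eq. (10) is at least $G(W)$. Using $\mathcal M_1\ge2B$ and $E\ge E_{\rm edge}$,

$$
\frac{d\langle Z\rangle}{dt}\le-\gamma\,(1-e^{-\lambda W})\,\langle Z\rangle,\qquad \gamma=\frac{2BA}{W}\Big(1-\frac{W}{E_{\rm edge}}\Big)^3\approx1.3~{\rm s^{-1}}. \tag{11}
$$

Hence $P(\tau>t)\le\exp[\lambda W-\gamma t(1-e^{-\lambda W})]$, a bound of the Chernoff type [18]. For $\gamma t\ge1$ we choose $e^{\lambda W}=\gamma t$ and obtain our central result,

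$$
\boxed{P(\tau>t)\le\gamma t\,e^{1-\gamma t},\qquad\langle\tau\rangle\le\frac{3}{\gamma}\approx2.3~{\rm s}.} \tag{12}
$$

The bound on the mean follows by integrating over $t$, with $P\le1$ for $\gamma t<1$.

Equation (12) does not involve the size of the crystal, its optical depth, the hopping rates or the isotopic abundances. A quantum may be reabsorbed a hundred times, but it ends as a photon of wavelength near 5 μm to which CO is transparent.

### B. Escape Probability

A quantum that is trapped for a time $\tau$ survives quenching with probability at least $e^{-\Gamma_q\tau}$. By convexity, $\langle e^{-\Gamma_q\tau}\rangle\ge e^{-\Gamma_q\langle\tau\rangle}$. Subtracting the histories that outlast a coincidence window $\Delta t$ gives

$$
P_{\rm esc}\ge e^{-3\Gamma_q/\gamma}-\gamma\Delta t\;e^{1-(\gamma+\Gamma_q)\Delta t}. \tag{13}
$$

For $\Delta t=5$ s and $\Gamma_q=0.1$ s⁻¹, this is $P_{\rm esc}\ge0.77$.

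DM creates two quanta on the same molecule. They separate by hopping or, at the latest, by the $2\to1$ emission after about 10 ms. This delay is negligible, and we treat the two quanta as independent afterwards. The competing $2\to0$ emission yields only one photon. The band strengths above, with $A_{21}\approx1.9A$ [7], limit its branching ratio to 2%.

## V. Photon Collection and Detection

We place a crystal of volume $V$ in a reflecting cavity with wall area $A_w$ and loss per reflection $\epsilon_{\rm abs}$. The photodetector has area $A_{\rm det}$. As in [7], we take the photon distribution to be uniform and isotropic, and we set the detector efficiency to unity.

For a photon density $u$ just outside the crystal, the flux onto any surface is $cu/4$. Inside, the density is $n_r^3u$ and the speed is $c/n_r$. Impurities with absorption length $\ell$ then remove photons at the rate $n_r^2cuV/\ell$. The detected fraction is

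$$
P_{\rm col}=\frac{A_{\rm det}}{A_{\rm det}+\epsilon_{\rm abs}A_w+4n_r^2V/\ell}. \tag{14}
$$

In this approximation, the same fraction applies to photons that are removed before they cross $E_{\rm edge}$. For a crystal of mass $M$,

$$
M_2\ge0.98\,M\,(P_{\rm esc}P_{\rm col})^2. \tag{15}
$$

Superconducting nanowires count single photons well beyond 5 μm, and they have been used to observe CO fluorescence [19]. Mid-infrared arrays of the areas considered here and in [7] still have to be developed. A lower detector efficiency would reduce $M_2$ by the same factor in the gas and in the crystal.

## VI. Experimental Parameters

### A. Comparison with the Gas

The gas of [7] is at 55 K and 5 mbar, so its CO density is $\rho=3.1\times10^{-5}$ g/cm³. With a helium buffer and mixed isotopes, its resonant mean free path is $\lambda_{\rm MFP}=27$ cm. A photon emitted at a distance $z$ from the detector is collected with probability $P(z)=\frac12\int_0^1e^{-z/(x\lambda_{\rm MFP})}dx$ [7]. Therefore

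$$
\begin{aligned}
M_2^{\rm gas}&\le\rho A_{\rm det}\int_0^\infty P^2\,dz=\frac{\rho\lambda_{\rm MFP}A_{\rm det}}{4}\int_0^1\!\!\int_0^1\frac{xx'}{x+x'}\,dx\,dx'\\
&=\frac{1-\ln2}{6}\,\rho\lambda_{\rm MFP}A_{\rm det}=42~\mu{\rm g}\times\frac{A_{\rm det}}{\rm cm^2}.
\end{aligned} \tag{16}
$$

We have used the binomial probability $P^2$. The formula printed in [7] differs from it in one exponent, and would raise Eq. (16) by at most a factor of three. Cascade photons do not add to $M_2^{\rm gas}$, because two of them require $n\ge3$.

Table I compares Eq. (16) with a 1 kg cube, for which $V=962$ cm³ and $A_w=585$ cm². Setups A and C need only ordinary metal mirrors. Setup C exceeds the largest gas configuration, $M_2^{\rm gas}=0.42$ g at $A_{\rm det}=1$ m², by a factor of 1200 with one percent of its photodetector area.

**Table I.** Effective masses for $M=1$ kg, $\Gamma_q=0.1$ s⁻¹, $\ell=100$ m and $\Delta t=5$ s.

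| Setup | $A_{\rm det}$ | $\epsilon_{\rm abs}$ | $P_{\rm col}$ | $M_2$ | $M_2^{\rm gas}$ | Gain |
|---|---|---|---|---|---|---|
| A | 1 cm² | $10^{-2}$ | 0.13 | 10 g | 42 μg | $2\times10^5$ |
| B | 1 cm² | $10^{-4}$ | 0.59 | 0.20 kg | 42 μg | $5\times10^6$ |
| C | 100 cm² | $10^{-2}$ | 0.94 | 0.51 kg | 4.2 mg | $1\times10^5$ |

Recovering the reabsorbed quanta would not be enough to activate the whole gas tank. At 55 K, its $5\times10^{24}$ molecules contain about $5\times10^{24}\,e^{-56}\approx2$ thermal quanta at any time. These would continually mimic the signal.

### B. Dependence on Crystal Quality

For setup C, Eq. (13) guarantees a gain of $2\times10^3$ at $\Gamma_q=1$ s⁻¹ and of about 20 at $\Gamma_q=2$ s⁻¹. The bound ceases to guarantee a gain near $\Gamma_q=2.6$ s⁻¹.

The benchmark $\ell=100$ m corresponds to 4 ppb of an impurity with an absorption cross section of $10^{-18}$ cm². Setup C is tolerant of poorer material, since $\ell=1$ m lowers its effective mass by only a factor of 2.6.

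## VII. Backgrounds

### A. Radioactivity and Neutrinos

Ionizing particles produce bursts of photons and can be vetoed. A 1 MeV deposit creates at most $4\times10^6$ quanta. By Eq. (12), the expected number still trapped after 20 s is below $2\times10^{-3}$. A veto of this length costs less than 10% of the live time if bursts occur at less than 5 mHz.

Solar neutrinos scatter coherently off a nucleus with $N$ neutrons with cross section $G_F^2N^2E_\nu^2/4\pi$. For CO, $\sum N^2=100$, and the solar flux weighted by $E_\nu^2$ is about $9\times10^9$ MeV² cm⁻² s⁻¹. This gives 2.6 scatters per kg-yr, summed over all recoil energies.

We have not calculated coherent gamma-ray scattering [20], or delayed luminescence from radiation damage and cracking. These could limit a real experiment, and they matter more for the crystal than for the much lighter gas target.

### B. Dark Counts

Blackbody radiation from the target is negligible at 1 K. The main cost of the crystal is its longer coincidence window. A dark count rate $R_d$ produces accidental pairs at the rate $R_d^2\Delta t$. For the value $R_d=10^{-4}$ Hz considered in [7], this is 1.6 per year. Together with neutrinos, it would weaken the projections below by about a factor of two.

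If dark counts dominate in both designs, the smallest testable cross section scales as $R_d\sqrt{\Delta t}/M_2$. The gas has $\Delta t\approx0.03$ s, so the gains in Table I then fall by a factor of 13, to about $10^4$ or more.

## VIII. Sensitivity Projections

To compare directly with [7], we require 3.1 signal events in one year and assume no background. Table II gives the results for setup C. They follow from Eqs. (3)–(5) and the velocity integrals in Appendix C.

**Table II.** Projected 95% C.L. sensitivity to $\bar\sigma_n$ in cm², for spin-independent (SI) and spin-dependent (SD) scattering. The entry marked "<" counts only events with $Q<1.4$.

| $m_\chi$ | SI, heavy mediator | SI, light mediator | SD neutron, heavy mediator |
|---|---|---|---|
| 0.3 MeV | $1\times10^{-35}$ | $7\times10^{-42}$ | $8\times10^{-34}$ |
| 1 MeV | $4\times10^{-38}$ | $2\times10^{-42}$ | $3\times10^{-35}$ |
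| 10 MeV | $1\times10^{-40}$ | $<2\times10^{-40}$ | $2\times10^{-37}$ |

### A. Spin-Independent Scattering

Because $R_2$ is common to the two phases, the gains in Table I hold for either mediator and do not depend on our approximations to $S_2$. For $m_\chi\gtrsim100$ MeV, cascade photons make the full 250 g gas tank active. The crystal then gains only a factor of a few.

The Migdal effect provides a second comparison. Ref. [4] finds that non-adiabatic excitation of the 10.8 eV state of CO has a reach per unit mass comparable to that projected for silicon. Its Eqs. (27), (28) and (34), averaged over orientations and with interference between the nuclei dropped, give a squared form factor of $4.3\times10^{-6}\,Q^2$. The corresponding line of Eq. (4) is larger by a factor of about $140\,(1+0.15\,Q^2)$. That Migdal channel also closes below $m_\chi\approx2.8$ MeV.

Our projections do not surpass idealized phonon detectors with meV thresholds [6]. Their advantage is that they require only the counting of 0.25 eV photons. Model-dependent cosmological, stellar and accelerator bounds [6, 21] apply as they do to the gas.

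### B. Spin-Dependent Scattering

The last column of Table II assumes a crystal of ¹³C¹⁶O. Its lines lie inside the window of Eq. (1), so Eq. (12) applies unchanged. A crystal of natural CO has 1.1% of this spin-dependent rate. CO has no unpaired proton, and we do not improve on the proton-spin projections of [7].

## IX. Conclusions and Outlook

Resonant self-absorption need not limit a DM search based on molecular vibrations. In a cold CO crystal it only delays the signal, and a rotational sum rule bounds the mean delay by about two seconds. For our benchmark crystal, this increases the effective mass of the two-quantum signal by five to six orders of magnitude at fixed photodetector area.

The bound on the escape time rests on the model of Sec. III and on measured spectra. The projections also depend on $\Gamma_q$, $\ell$ and the rate of delayed luminescence, which have not been measured at the required level. The first two could be determined with a weak laser pulse at the ¹²C¹⁷O overtone, 4198 cm⁻¹, where the absorption length is about 4 cm [14]. Such a pulse creates two-quantum states throughout the bulk, as DM would. In a thick and pure crystal, we predict fluorescence near 5 μm with close to two photons per absorbed photon and a decay no slower than Eq. (12).

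Mixed N₂–CO crystals may extend the method to proton-spin couplings, provided that the N₂ quanta transfer efficiently to CO.

## Appendix A: Molecular Form Factor

Let $x=r-r_e$ be the displacement of the bond. For a Morse potential [22], the constants of CO give $K=\omega_e/(\omega_ex_e)=163.3$, $\beta=4.59$ keV and $\beta r_e=2.62$. With $z=Ke^{-\beta x}$, the eigenfunctions are

$$
\phi_n=\sqrt{\frac{\beta\,n!\,(K-2n-1)}{\Gamma(K-n)}}\;z^{(K-2n-1)/2}\,e^{-z/2}\,L_n^{K-2n-1}(z). \tag{A1}
$$

We need $g_n(\kappa)=\langle n|e^{i\kappa\beta x}|0\rangle$, where $e^{i\kappa\beta x}=(z/K)^{-i\kappa}$. The standard integral $\int_0^\infty z^{s-1}e^{-z}L_n^\alpha\,dz=\Gamma(s)(\alpha-s+1)_n/n!$, with $s=K-n-1-i\kappa$, gives

$$
g_n=K^{i\kappa}\sqrt{\frac{(K-1)(K-2n-1)}{n!\,\Gamma(K)\,\Gamma(K-n)}}\;\Gamma(K-n-1-i\kappa)\prod_{j=0}^{n-1}(i\kappa-j). \tag{A2}
$$

Expanding the gamma function at large $K$,

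$$
g_2\simeq-\sqrt{c_2}\;\kappa(\kappa+i)\,e^{7i\kappa/2K-\kappa^2/2K},\qquad c_2=\frac{K-5}{2(K-2)(K-3)^2}=1.91\times10^{-5}. \tag{A3}
$$

Similarly, $|g_3/g_2|^2\simeq(4+\kappa^2)/3K$. For a heavy mediator at $m_\chi=10$ MeV, the rate-weighted mean of $\kappa^2$ is about 9. The Gaussian factor then lowers the rate by about 5%, and $n=3$ raises it by about 3%. We drop both corrections.

### 1. Spin-Independent

Let $a=4/7$ and $b=3/7$ be the ratios of the molecular reduced mass to the C and O masses. Define $y=Q\cos\theta$, where $\theta$ is the angle between $\mathbf q$ and $\hat n$. The amplitude is

$$
12\,e^{iay\beta r_e}g_2(ay)+16\,e^{-iby\beta r_e}g_2(-by). \tag{A4}
$$

Since $12a=16b=48/7$, its square averages to $S_2=c_2(48/7)^2\langle y^2h(y)\rangle_\theta$, with

$$
h(y)=2+(a^2+b^2)y^2+2(aby^2-1)\cos\zeta y-2y\sin\zeta y \tag{A5}
$$

and $\zeta=\beta r_e+7/(2K)=2.645$.

For $|y|\le1.5$, $h\simeq(\zeta-1)^2y^2$ to better than 10%. This range covers all allowed momenta for $m_\chi\le1$ MeV. At large $Q$, the oscillating terms average away in the integrals over angle, momentum and velocity. With $\langle\cos^2\theta\rangle=1/3$ and $\langle\cos^4\theta\rangle=1/5$, these two limits give Eq. (4).

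### 2. Spin-Dependent

Only the ¹³C nucleus contributes. Its squared coupling is $4\langle S_N\rangle^2=0.135$, using the odd-group value $\langle S_N\rangle=-0.184$. For ¹³C¹⁶O we have $K=167$, $c_2=1.83\times10^{-5}$ and $a=16/29$. Then $S_2=0.135\,c_2\,(a^2Q^2/3+a^4Q^4/5)$, which is Eq. (5).

## Appendix B: Moments of the Sideband

Let $H\ge0$ be the lattice Hamiltonian with no vibrational quantum present, measured from its ground state. The head-to-tail disorder of the crystal is treated as frozen. Let $\chi$ be the relaxed lattice state with a quantum on a given molecule. Then

$$
w(\varepsilon)=\sum_{f}\sum_{i=1}^3|\langle f|n_i|\chi\rangle|^2\,\delta(\varepsilon-\varepsilon_f),\qquad H|f\rangle=\varepsilon_f|f\rangle. \tag{B1}
$$

The only term of $H$ that does not commute with $\hat n$ is the rotational kinetic energy of that molecule, $BL^2=-B\nabla^2$, where $\nabla$ acts on the unit sphere. Since $L^2n_i=2n_i$,

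$$
Hn_i\chi=n_i(H+2B)\chi-2B\,\nabla n_i\cdot\nabla\chi. \tag{B2}
$$

We now use $\sum_in_i^2=1$, $\sum_in_i\nabla n_i=0$ and $\sum_i|\nabla n_i\cdot\nabla\chi|^2=|\nabla\chi|^2$. The overlap of Eq. (B2) with $n_i\chi$ and its squared norm give, respectively,

$$
\mathcal M_1=2B+\langle H\rangle,\qquad\mathcal M_2=\langle(H+2B)^2\rangle+4B\langle BL^2\rangle, \tag{B3}
$$

with averages taken in $\chi$. These are moment relations of the kind derived in [13]. As $H\ge0$, the first implies $\mathcal M_1\ge2B$.

For the second moment, take a harmonic lattice whose equilibrium position is displaced by the quantum. Each of the two angular coordinates has a zero-point kinetic energy of at most $\omega_{\max}/4$, so $\langle BL^2\rangle\le\omega_{\max}/2$. The phonon numbers in $\chi$ are Poisson distributed, so $\langle H^2\rangle-\langle H\rangle^2\le\omega_{\max}\langle H\rangle$. Inserting both bounds in Eq. (B3),

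$$
\mathcal M_2\le\mathcal M_1^2+\omega_{\max}\mathcal M_1 . \tag{B4}
$$

The measured first moments are below 8 cm⁻¹, so $\mathcal M_2/\mathcal M_1\lesssim100$ cm⁻¹.

The quantum may instead be shared among molecules at positions $\mathbf R_j$, with amplitudes $c_j$. In that case we neglect the distortion of the lattice and the modulation of the hopping by lattice motion. The emission operator is $O=\sum_jc_je^{-i\mathbf k\cdot\mathbf R_j}\,\hat n_j\cdot\mathbf e$, for photon momentum $\mathbf k$ and polarization $\mathbf e$. Neglecting photon recoil,

$$
\langle0|O^\dagger HO|0\rangle=B\sum_j|c_j|^2\big\langle|\nabla_j(\hat n_j\cdot\mathbf e)|^2\big\rangle. \tag{B5}
$$

There are no cross terms, so the sum over photon directions and polarizations again gives $\mathcal M_1=2B$. At leading order in the librational amplitude only one phonon is emitted, so $\mathcal M_2\le\omega_{\max}\mathcal M_1$. Coherence can change the weight at $\varepsilon=0$, but that weight does not enter Sec. IV.

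## Appendix C: Velocity Integrals

At speed $v$, Eq. (2) allows momenta between $q_\pm=m_\chi v(1\pm s)$, where $s=(1-2E_2/m_\chi v^2)^{1/2}$. Write $|F_{\rm DM}|^2S_2=\sum_pC_pQ^p$ and set $\mu_{\chi n}\simeq m_\chi$. The $q$ integral in Eq. (3) is then elementary, and the number of events in a time $t$ is

$$
N=8.1\times10^{42}\,\frac{\bar\sigma_n}{\rm cm^2}\,\frac{\rm MeV}{m_\chi}\,\frac{M_2\,t}{\rm kg\,yr}\sum_p\frac{2C_p}{p+2}\,\xi^pJ_p . \tag{C1}
$$

Here $\xi=0.436\,m_\chi/{\rm MeV}$, and with $\hat v=v/(300~{\rm km/s})$,

$$
J_p=\Big\langle\hat v^{\,p+1}\,\frac{(1+s)^{p+2}-(1-s)^{p+2}}{2^{p+2}}\Big\rangle. \tag{C2}
$$

Speeds below threshold contribute zero. The average is over the normalized distribution

$$
f(v)\propto v\left[e^{-(v-v_{\rm Earth})^2/v_0^2}-e^{-\min(v+v_{\rm Earth},\,v_{\rm esc})^2/v_0^2}\right],\qquad v<v_{\rm esc}+v_{\rm Earth}. \tag{C3}
$$

A trapezoidal evaluation by hand gives the values in Table III.

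**Table III.** Velocity integrals.

| $m_\chi$ | $J_0$ | $J_2$ | $J_4$ |
|---|---|---|---|
| 0.3 MeV | 0.049 | 0.14 | 0.42 |
| 1 MeV | 0.56 | 1.2 | 3.1 |
| 10 MeV | 1.1 | 2.1 | 5.5 |

For a light mediator at small $Q$, the only coefficient is $C_0=4.9\times10^{-4}(q_0/\beta)^4\approx0.67$. At 10 MeV we keep only $Q<1.4$ and $\hat v>0.5$. The sum in Eq. (C1) is then replaced by approximately $C_0(1.4/\xi)^2\langle\hat v^{-1}\Theta(\hat v-0.5)\rangle=0.06$, which underestimates the rate. For ¹³C¹⁶O, the prefactor in Eq. (C1) is smaller by $28/29$.
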